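\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Eb}{\bar{\mathscr{E}}}
\newcommand{\Eu}{\underline{\mathscr{E}}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\Sub}{{\rm Sub}}
\newcommand{\Osc}{{\rm Osc}}
\newcommand{\Ginf}{\Gamma\text{-}\liminf}
\newcommand{\Gsup}{\Gamma\text{-}\limsup}

\begin{document}

\title[Sharp Criteria for Homogenization of Diffuse Interfaces]{Diffuse Interface Energies with Microscopic Heterogeneities: Sharp Criteria for Homogenization}
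\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Allen-Cahn energies whose stationary ergodic coefficients oscillate on a scale $\delta$ much smaller than the interface width $\epsilon$. Morfe and Wagner showed that the $\Gamma$-limit is the homogenized surface energy if atypical cubes of side $\epsilon$ have probability $o(\epsilon^d)$. For the random checkerboard this requires $\delta|\log\epsilon|^{1/d}\ll\epsilon$, and they predicted that the logarithm is superfluous when $d\ge2$. We prove this. More generally, for $d\geq 2$, homogenization holds almost surely for all $\delta\ll\epsilon$ if correlations at distance $R$ decay like $(\log R)^{-\beta}$ with $\beta>2$, and it can fail if $\beta=2$. Without any mixing, probability $o(\epsilon)$ suffices and $O(\epsilon)$ does not. Finally, for every stationary ergodic medium we give a variational formula for the smallest possible limit, and hence a necessary and sufficient condition for homogenization to hold for all $\delta\ll\epsilon$. The phase field may be vector-valued and the potential need only be continuous.
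\end{abstract}

\maketitle

\section{Introduction}

We study the sharp interface limit of the energy
\begin{equation}\label{E: energy}
\F_{\epsilon,\delta}(u;U)=\int_U\Big(\frac\epsilon2\,a(\delta^{-1}x)\nabla u\cdot\nabla u+\frac1\epsilon\,\theta(\delta^{-1}x)W(u)\Big)\,dx
\end{equation}
when $\delta\ll\epsilon$. The coefficients $a$ and $\theta$ are stationary and ergodic, and $W$ is a double-well potential. Sending first $\delta\to0$ and then $\epsilon\to0$ produces the surface energy $\Eb$ with surface tension
\[
\bar\sigma(e)=\sigma_W\big(\bar\theta\,e\cdot\bar ae\big)^{1/2},
\]
where $\bar a$ is the homogenized matrix, $\bar\theta$ is the mean of $\theta$, and $\sigma_W$ depends only on $W$. The joint limit can be smaller, because an interface is free to move to places where the medium happens to be cheap.

Morfe and Wagner \cite[Theorem 1]{MW1} proved that the joint limit is $\Eb$ if the medium is atypical in a given cube of side $\epsilon$ with probability $o(\epsilon^d)$. With high probability, a bounded domain then contains no atypical cube at all. For the random checkerboard, their condition reads $\delta|\log\epsilon|^{1/d}\ll\epsilon$. In \cite{MW2} they showed that the logarithm is needed when $d=1$. They also predicted that it can be removed when $d\ge2$, and left this open.

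We confirm the prediction and find the rate of mixing, on the scale of powers of the logarithm, at which it ceases to hold. The reason behind it is geometric: atypical cubes may be plentiful, but a surface of nearly minimal area cannot visit many of them. We also obtain the optimal replacement for $o(\epsilon^d)$ in general media, and we characterize the media in which no condition beyond $\delta\ll\epsilon$ is needed.

\subsection{Assumptions}\label{S: assumptions}
Throughout, $d\ge2$. Let $G$ be $\R^d$ or $\Z^d$, and let $(\tau_y)_{y\in G}$ be a measurable, measure-preserving, ergodic action on a complete probability space $(\Omega,\mathcal F,\P)$. A random field $f$ is \emph{stationary} if $f(x+y,\omega)=f(x,\tau_y\omega)$ for $y\in G$. For such a field, $\E[f]$ denotes the expectation of its integral over a unit cube. The symmetric matrix field $a$ and the function $\theta$ are stationary, and
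\[
\lambda\,{\rm Id}\le a\le\Lambda\,{\rm Id},\qquad\theta_*\le\theta\le\theta^*
\]
for positive constants $\lambda,\Lambda,\theta_*,\theta^*$. We set $\bar\theta=\E[\theta]$.

The phase field takes values in $\R^N$, $N\ge1$, and $a\nabla u\cdot\nabla u$ means $\sum_ia\nabla u_i\cdot\nabla u_i$. The potential $W:\R^N\to[0,\infty)$ is continuous, vanishes at exactly two points $u_-$ and $u_+$, and satisfies $\liminf_{|u|\to\infty}W(u)>0$. This includes the potentials of \cite{MW1}, where $N=1$ and smoothness, nondegeneracy and growth conditions are imposed. A \emph{profile} is a Lipschitz map $q:\R\to\R^N$ equal to $u_\pm$ on $\pm[T,\infty)$ for some $T>0$. We set
\begin{equation}\label{E: sigma W}
\sigma_W=\inf_q\int_\R\Big(\frac12|q'|^2+W(q)\Big)=\inf_q\int_\R\sqrt{2W(q)}\,|q'|,
\end{equation}
where the infima are over profiles; they agree by reparametrization.

The letter $U$ always denotes a bounded Lipschitz open set. We extend \eqref{E: energy} by $+\infty$ outside $H^1(U;\R^N)$ and take $\Gamma$-limits in $L^1(U;\R^N)$. The surface energy with surface tension $\sigma$ is $\int_{U\cap\partial^*E}\sigma(\nu_E)\,d\Hd$, $E=\{u=u_+\}$, if $u\in BV(U;\{u_-,u_+\})$, and $+\infty$ otherwise.

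A \emph{scale} is a sequence $(\epsilon_n,\delta_n)$ with $\epsilon_n\to0$ and $\delta_n/\epsilon_n\to0$. We write $\F_n=\F_{\epsilon_n,\delta_n}$. We say that $\F_n$ $\Gamma$-converges \emph{in probability} if every subsequence has a further subsequence that $\Gamma$-converges almost surely to the given limit. In the setting of \cite{MW1} this is equivalent to the definition used there; see \cite[Appendix B]{MW1}.

\subsection{Homogenization Regime}
We measure correlations by Lipschitz observables. For a cube $Q$, let $\mathcal L(Q)$ be the set of functions $f$ of the coefficient field, Borel measurable for the $L^1_{\rm loc}$ topology, such that
\[
|f|\le1,\qquad|f(a,\theta)-f(a',\theta')|\le\|(a,\theta)-(a',\theta')\|_{L^\infty(Q)}.
\]
Let $\psi(R)$ be the supremum of $|{\rm Cov}(f(a,\theta),g(a,\theta))|$ over
\[
R'\ge R,\qquad|x-y|_\infty\ge2R',\qquad f\in\mathcal L(Q_{R'}(x)),\qquad g\in\mathcal L(Q_{R'}(y)).
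\]

\begin{theorem}\label{T: mixing}
Under the assumptions of Section \ref{S: assumptions}, suppose that
\begin{equation}\label{E: dini}
\int_1^\infty\psi(R)^{1/p}\,\frac{dR}R<\infty,
\end{equation}
where $p=2$ if $d\ge3$, and $p$ is some number larger than $2$ if $d=2$. Then, on an event of probability one, $\F_n(\cdot\,;U)$ $\Gamma$-converges to $\Eb(\cdot\,;U)$ for every scale and every $U$.
\end{theorem}

\begin{corollary}\label{C: checkerboard}
In every dimension $d\ge2$, the conclusion of Theorem \ref{T: mixing} holds if $\psi(R)\le C(\log R)^{-\beta}$ for $R\geq 2$ and some $\beta>2$. In particular, it holds for the random checkerboard and for every medium with a finite range of dependence.
\end{corollary}

\begin{remark}
The function $\psi$ is bounded by a multiple of the strong mixing coefficient of two cubes, and it can be much smaller. If $(a,\theta)$ is a pointwise Lipschitz function of a continuous stationary Gaussian field with covariance $c$, then $\psi(R)\le C\sup_{|x|\ge R}|c(x)|$. To see this, sample the field on a fine mesh and use the Gaussian interpolation formula for covariances; the gradient of an observable is bounded in $\ell^1$.
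\end{remark}

For media that do not mix, we use the quantities of \cite{MW1}. Let $(\phi,\sigma)$ be the corrector and flux corrector of $a$ (see Section \ref{S: preliminaries}), and set
\[
\Sub_0(r)=\sup_{R\ge r}\frac1R\Big(\fint_{Q_R}\Big|(\phi,\sigma)-\fint_{Q_R}(\phi,\sigma)\Big|^2\Big)^{\frac12},\qquad
\Osc_0(r)=\sup_{R\ge r}\frac1R\|\theta-\bar\theta\|_{H^{-1}(Q_R)}.
\]

\begin{theorem}\label{T: general}
Under the assumptions of Section \ref{S: assumptions}, suppose that the scale satisfies
\begin{equation}\label{E: rate}
\lim_{n\to\infty}\frac1{\epsilon_n}\,\P\Big\{\Sub_0\Big(\frac{\epsilon_n}{\delta_n}\Big)+\Osc_0\Big(\frac{\epsilon_n}{\delta_n}\Big)>\nu\Big\}=0\quad\text{for each }\nu>0.
\end{equation}
Then $\F_n(\cdot\,;U)$ $\Gamma$-converges in probability to $\Eb(\cdot\,;U)$ for every $U$. If the sequence in \eqref{E: rate} is summable for each $\nu$, the convergence is almost sure.
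\end{theorem}

This is \cite[Theorem 1 and Corollary 1]{MW1} with $\epsilon^{-1}$ in place of $\epsilon^{-d}$.

\subsection{Rare Events Regime}
The next result identifies the lowest energy that rare events can produce. Take $G=\R^d$; a $\Z^d$-stationary medium becomes $\R^d$-stationary after a uniformly random shift. Let $\mathcal M_r$ be the set of stationary weights $m>0$ such that $\log m$ is bounded and $|\nabla\log m|\le1/r$. Let $\bar a_m$ be the homogenized matrix of $a/m$, let $\bar\theta_m=\E[m\theta]$, and define
\begin{equation}\label{E: formula}
\gamma_r(e)=\inf_{m\in\mathcal M_r}\big(\bar\theta_m\,e\cdot\bar a_me\big)^{1/2},\qquad\underline\sigma(e)=\sigma_W\lim_{r\to\infty}\gamma_r(e).
\end{equation}
The limit exists by monotonicity. Constant weights show that $\underline\sigma\le\bar\sigma$. Let $\Eu$ be the surface energy with surface tension $\underline\sigma$.

\begin{theorem}\label{T: characterization}
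Under the assumptions of Section \ref{S: assumptions} with $G=\R^d$, the function $\underline\sigma$ is a norm, and the following statements hold.
\begin{itemize}
\item[(i)] Almost surely, for every scale and every $U$,
\[
\Eu\le\Ginf\F_n\le\Gsup\F_n\le\Eb.
\]
\item[(ii)] For every $U$ there is a deterministic scale along which $\F_n(\cdot\,;U)$ $\Gamma$-converges to $\Eu(\cdot\,;U)$ almost surely.
\end{itemize}
Hence $\F_n$ $\Gamma$-converges to $\Eb$ for every scale, almost surely or in probability, if and only if $\underline\sigma=\bar\sigma$.
\end{theorem}

Finally, Corollary \ref{C: checkerboard} and Theorem \ref{T: general} both fail at the endpoint.

\begin{theorem}\label{T: counterexamples}
For every $d\ge2$ and every $W$, each of the following can occur, with $a\equiv{\rm Id}$ and $1\le\theta\le2$, while $\F_n$ does not $\Gamma$-converge in probability to $\Eb$:
\begin{itemize}
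\item[(i)] $\psi(R)\le C(\log R)^{-2}$ for $R\ge2$, and $\delta_n=\epsilon_n/|\log\epsilon_n|$;
\item[(ii)] the sequence in \eqref{E: rate} is bounded for each $\nu>0$.
\end{itemize}
\end{theorem}

We do not claim that \eqref{E: dini} is optimal beyond powers of the logarithm. When $\underline\sigma\ne\bar\sigma$, we also do not identify the limit along intermediate scales.

\subsection{Outline of the Paper}
Section \ref{S: outline} reduces Theorems \ref{T: mixing} and \ref{T: general} to an upper bound, a deterministic lower bound and two averaging statements. The lower bound is proved in Section \ref{S: deterministic}, the averaging statements in Section \ref{S: averaging}, and the upper bound in Appendix \ref{A: upper}. Sections \ref{S: smallest} and \ref{S: counterexamples} contain the proofs of Theorems \ref{T: characterization} and \ref{T: counterexamples}.

\subsection{Related Literature}

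\subsubsection{Allen-Cahn-type Energies}
The constant-coefficient theory is classical; we use the geodesic distance in the target as in \cite{Modica,FT}. For periodic media with $\delta\ll\epsilon$, homogenization was proved under additional restrictions on $\delta$ in \cite{ABC,Hagerty}, and without them in \cite{CFG,MW1}; see also \cite{CP}. Comparing $u$ with its local averages through the Poincar\'e inequality, as we do in Lemma \ref{L: coarse}, is in the spirit of \cite{CFG}. Random media with $\delta\sim\epsilon$ are treated in \cite{Morfe,Marziani}. As reported in \cite{MW2}, Wojtowytsch \cite{Woj} handled a checkerboard $\theta$ when $\delta\ll\epsilon^{1+2/d}$. The closest works are \cite{MW1,MW2}. The higher-dimensional counterexamples of \cite{MW2} are built from infinite stripes, and our example for Theorem \ref{T: counterexamples}(ii) is of the same kind.

\subsubsection{Methods}
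The defect in Section \ref{S: outline} compares $\bar a$ with the dual coarse-grained matrix of Armstrong and Smart \cite{AS}; see also \cite{AK}. Multiscale bounds for sums of weights over lattice sets go back to the theory of greedy lattice animals \cite{Martin}. Our recursion \eqref{E: recursion} has the form studied by Derrida and Retaux \cite{DR}. Stability of surface tensions for i.i.d.\ lattice weights is due to Rossignol and Th\'eret \cite{RT}. Covariances of Lipschitz observables appear in \cite{DL}. In periodic media, surface tensions were described by divergence-free fields in \cite{CT}, and by averages over one-parameter families of interfaces in \cite{MorfePulsating}.

\subsection{Notation and Terminology}
We write $Q_r(x)$ for the open cube of side $r$ centered at $x$, $Q_r=Q_r(0)$, and $|\xi|_{\bar a}^2=\xi\cdot\bar a\xi$. As in \cite{MW1}, $\|f\|_{H^{-1}(Q)}$ is the supremum of $\fint_Qfv$ over $v\in H_0^1(Q)$ with $\fint_Q|\nabla v|^2\le1$. Unless stated otherwise, constants $c,C$ depend only on $d,p,\lambda,\Lambda,\theta_*,\theta^*$ and $W$. For sets of finite perimeter we refer to \cite{AFP}.

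\section{Proof of Theorems \ref{T: mixing} and \ref{T: general}}\label{S: outline}

We begin with the upper bounds. Part (i) is known for $N=1$ and $\delta\ll\epsilon$ \cite{MW1}. Part (ii) is used only for Theorem \ref{T: characterization}.

\begin{prop}\label{P: upper}
Almost surely, for every $U$ and every sequence $(\epsilon_n,\delta_n)\to(0,0)$:
\begin{itemize}
\item[(i)] $\Gsup\F_n\le\Eb$;
\item[(ii)] if $G=\R^d$ and $\sup_n\epsilon_n/\delta_n<\infty$, then $\Gsup\F_n\le\Eu$.
\end{itemize}
\end{prop}

For the lower bound, we measure how much cheaper than average the medium is in a cube $Q$. The \emph{defect} $D(Q)$ is the least $t\ge0$ such that
\begin{equation}\label{E: defect}
\fint_Q\theta\ge(1-t)\bar\theta\quad\text{and}\quad\fint_Qa\nabla f\cdot\nabla f\ge(1-t)\Big|\fint_Q\nabla f\Big|^2_{\bar a}\quad\text{for all }f\in H^1(Q).
\end{equation}
By Jensen's inequality, $D(Q)\le1-c_0$ with $c_0=\min\{\lambda/\Lambda,\theta_*/\theta^*\}$. For $r\in\N$, $z\in\Z^d$ and $y\in\R^d$, define
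\[
X_z^r=\sup_{y'\in Q_r(rz)}D(Q_r(y')),\qquad b^r(y)=\max\big\{X_z^r\mid y\in\overline{Q_r(rz)}\big\}.
\]
The function $b^r$ is upper semicontinuous, and $D(Q_r(y))\le b^r(y)$ for almost every $y$.

In the next definition, $C_0$ is the constant of Lemma \ref{L: density} below.

\begin{definition}
Let $\varrho>0$. A Borel set $\Sigma\subseteq\R^d$ and a finite measure $\mu$ form a \emph{$\varrho$-regular pair} if
\begin{equation}\label{E: regular}
C_0^{-1}t^{d-1}\le\mu(B_t(x))\le C_0t^{d-1}\quad\text{for all }x\in\Sigma\text{ and }0<t\le\varrho.
\end{equation}
A sequence of functions $b_n\geq 0$ is \emph{$\alpha$-negligible} if, for every $\varrho>0$ and every sequence of $\varrho$-regular pairs $(\Sigma_n,\mu_n)$ with $\bigcup_n\Sigma_n$ bounded and $\sup_n\mu_n(\R^d)<\infty$,
\[
\limsup_{n\to\infty}\int_{\Sigma_n}b_n\,d\mu_n\le\alpha\limsup_{n\to\infty}\mu_n(\R^d).
\]
\end{definition}

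This property passes to subsequences. The following result is deterministic.

\begin{theorem}\label{T: deterministic}
For each $\eta\in(0,1)$ there is an $s>0$ with the following property. Fix a realization of the medium, a scale, and $r_n\in\N$ with $r_n\delta_n\le s\epsilon_n$ for large $n$. If $b^{r_n}(\delta_n^{-1}\cdot)$ is $\alpha$-negligible, then, for every $U$,
\[
\Ginf\F_n\ge\frac{(1-\eta)^2}{1+C\alpha}\,\Eb.
\]
\end{theorem}

Probability enters the lower bound only through the next two propositions.

\begin{prop}\label{P: mixing}
If \eqref{E: dini} holds, there are numbers $\alpha_r\to0$ such that, almost surely, $b^r(\delta_n^{-1}\cdot)$ is $\alpha_r$-negligible for every $r\in\N$ and every sequence $\delta_n\to0$.
\end{prop}

\begin{prop}\label{P: general}
If \eqref{E: rate} holds, every subsequence has a further subsequence along which, almost surely, $b^{r_n}(\delta_n^{-1}\cdot)$ with $r_n=\lfloor\epsilon_n/(k\delta_n)\rfloor$ is $0$-negligible for every integer $k\ge2$. In the summable case, no subsequence is needed.
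\end{prop}

\begin{proof}[Proof of Theorems \ref{T: mixing} and \ref{T: general}]
The upper bound is Proposition \ref{P: upper}(i). For Theorem \ref{T: mixing}, fix $\eta$ and $r$. Along any scale, $r\delta_n\le s\epsilon_n$ for large $n$, so Theorem \ref{T: deterministic} applies with $r_n=r$ and $\alpha=\alpha_r$. Let $r\to\infty$ and $\eta\to0$. For Theorem \ref{T: general}, apply Theorem \ref{T: deterministic} with the $r_n$ of Proposition \ref{P: general} and $k\ge1/s$, and let $\eta\to0$.
\end{proof}

\section{Coarse-Graining Estimates}\label{S: deterministic}

This section proves Theorem \ref{T: deterministic}. We bound $\F_{\epsilon,\delta}$ from below by a weighted perimeter, and then replace its competitors by regular surfaces.

\subsection{Reduction to a Weighted Perimeter}

\begin{lemma}\label{L: Phi}
For each $\eta\in(0,1)$ there are a constant $K>0$ and a smooth $\Phi:\R^N\to\R$, whose gradient $\Phi'$ has compact support, such that $\Phi(u_-)=0$, $\Phi(u_+)\ge(1-\eta)\sigma_W$, and
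\begin{equation}\label{E: Phi}
\tfrac12|\Phi'(v)|^2\le W(u)+K|u-v|^2\quad\text{for all }u,v\in\R^N.
\end{equation}
\end{lemma}

\begin{proof}
Let $d_W(u)$ be the distance from $u_-$ to $u$ for the length element $\sqrt{2W}\,|du|$. Then $|\nabla d_W|\le\sqrt{2W}$ almost everywhere, $d_W(u_+)=\sigma_W>0$, and $d_W\to\infty$ at infinity. For small $t>0$, the function $\min\{(d_W-t)_+,\sigma_W-2t\}$ is constant near each well and outside a large ball. Multiply it by $1-t$ and mollify at a sufficiently small scale to obtain $\Phi$. Then $\frac12|\Phi'|^2<W$ on the compact support of $\Phi'$. By compactness, there is a $t'>0$ such that $\frac12|\Phi'(v)|^2\le W(u)$ whenever $|u-v|\le t'$. Take $K=\|\Phi'\|_\infty^2/t'^2$.
\end{proof}

\begin{lemma}\label{L: coarse}
Let $\eta,\Phi,K$ be as above and set $s^2=\eta\lambda/(2K\theta^*)$. Suppose that $h:=r\delta\le s\epsilon$ and $V+Q_h\subseteq U$. If $u\in H^1(U;\R^N)$ and $v(x)=\fint_{Q_h(x)}u$, then
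\[
\F_{\epsilon,\delta}(u;U)\ge(1-\eta)\sqrt{\bar\theta}\int_V\big(1-b^r(\delta^{-1}x)\big)\,|\nabla(\Phi\circ v)|_{\bar a}\,dx.
\]
\end{lemma}

\begin{proof}
The function $v$ is $C^1$, with $\nabla v(x)=\fint_{Q_h(x)}\nabla u$. Fix $x\in V$, and put $Q=Q_h(x)$ and $D=D(Q_r(\delta^{-1}x))$. We apply \eqref{E: defect} to a fraction $1-\eta$ of the gradient term. To the remaining fraction we apply the Poincar\'e inequality $\fint_Q|u-v(x)|^2\le h^2\fint_Q|\nabla u|^2$. Since $\eta\lambda\epsilon/(2h^2)\ge K\theta^*/\epsilon$, we obtain
\begin{align*}
\frac{\F_{\epsilon,\delta}(u;Q)}{|Q|}
&\ge(1-\eta)(1-D)\frac\epsilon2|\nabla v(x)|_{\bar a}^2+\frac1\epsilon\fint_Q\theta(\delta^{-1}\cdot)\big(W(u)+K|u-v(x)|^2\big)\\
&\ge(1-\eta)(1-D)\Big(\frac\epsilon2|\nabla v(x)|_{\bar a}^2+\frac{\bar\theta}{2\epsilon}|\Phi'(v(x))|^2\Big)\\
&\ge(1-\eta)(1-D)\sqrt{\bar\theta}\,|\nabla(\Phi\circ v)(x)|_{\bar a}.
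\end{align*}
The second line uses \eqref{E: Phi} and \eqref{E: defect}. Integrate over $x\in V$ and use Fubini's theorem.
\end{proof}

\subsection{Density Estimates}
Let $V$ be a bounded open set and let $b:\R^d\to[0,1-c_0]$ be upper semicontinuous. For $F\subseteq V$, set
\[
P_b(F)=\int_{V\cap\partial^*F}(1-b)\,\bar\sigma(\nu_F)\,d\Hd,
\]
with $P_b(F)=\infty$ if $F$ has infinite perimeter in $V$. The next lemma is standard.

\begin{lemma}\label{L: density}
For each measurable $E\subseteq V$ and each $\kappa\ge1$, the functional $P_b(F)+\kappa|F\triangle E|$ has a minimizer $F$. The measure $\mu=\Hd\llcorner(V\cap\partial^*F)$ satisfies the inequalities in \eqref{E: regular} for $x\in V\cap\partial^*F$ and $t<\min\{{\rm dist}(x,\partial V),(C_0\kappa)^{-1}\}$. The constant $C_0$ does not depend on $V,b,E$ or $\kappa$.
\end{lemma}

\begin{proof}
Since $1-b$ is lower semicontinuous and bounded below, existence follows from compactness in $BV_{\rm loc}$ and Reshetnyak's lower semicontinuity theorem. Let $f(t)=|F\cap B_t(x)|$, which is positive for $t>0$. Comparison with $F\setminus B_t(x)$ gives, for almost every $t$,
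\[
\mu(B_t(x))\le C\big(f'(t)+\kappa f(t)\big).
\]
This yields the upper bound for $t\le1/\kappa$. By the isoperimetric inequality,
\[
f^{1-1/d}\le C\big(\mu(B_t(x))+f'\big)\le C\big(f'+\kappa t\,f^{1-1/d}\big).
\]
For $t\le c/\kappa$ we absorb the last term and integrate to find $f(t)\ge ct^d$. Comparison with $F\cup B_t(x)$ gives $|B_t(x)\setminus F|\ge ct^d$ in the same way. The relative isoperimetric inequality now gives the lower bound.
\end{proof}

\subsection{Proof of Theorem \ref{T: deterministic}}
Take $s$ from Lemma \ref{L: coarse} and write $b_n=b^{r_n}(\delta_n^{-1}\cdot)$. Let $u_n\to u$ in $L^1(U)$. Passing to a subsequence, we may assume that $\F_n(u_n;U)$ converges to a finite limit, which we write as $(1-\eta)^2\ell$. By Fatou's lemma, $W(u)=0$ almost everywhere. Put $E=\{u=u_+\}$ and fix open sets $V'\Subset V\Subset U$.

\textit{Step 1 (Level sets).} Let $v_n$ be the local average of $u_n$ on cubes of side $r_n\delta_n$, and let $w_n=\Phi(v_n)/\Phi(u_+)$. Then $w_n\to\mathbf 1_E$ in $L^1(V)$. By Lemma \ref{L: coarse} and the coarea formula,
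\[
\limsup_{n\to\infty}\int_0^1P_{b_n}(\{w_n>t\})\,dt\le\ell.
\]
By Fatou's lemma, there are a $t\in(0,1)$ and a subsequence such that the sets $E_n=V\cap\{w_n>t\}$ satisfy $\limsup_nP_{b_n}(E_n)\le\ell$. They converge in measure to $E\cap V$.

\textit{Step 2 (Regularization).} Fix $\kappa\ge1$ and let $F_n$ minimize $P_{b_n}(F)+\kappa|F\triangle E_n|$. Then
\[
\limsup_{n\to\infty}\big(P_{b_n}(F_n)+\kappa|F_n\triangle E_n|\big)\le\ell.
\]
Let $\mu_n=\Hd\llcorner(V\cap\partial^*F_n)$ and $\Sigma_n=V'\cap\partial^*F_n$. By Lemma \ref{L: density}, these pairs are $\varrho$-regular with $\varrho$ independent of $n$. Moreover, $\limsup_n\mu_n(\R^d)\le C\ell$. Negligibility gives
\[
\limsup_{n\to\infty}\int_{\Sigma_n}\bar\sigma(\nu_{F_n})\,d\Hd\le\limsup_{n\to\infty}\Big(P_{b_n}(F_n)+C\int_{\Sigma_n}b_n\,d\mu_n\Big)\le(1+C\alpha)\ell.
\]
A subsequence of $F_n$ converges to a set $F^\kappa$. By lower semicontinuity,
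\[
\int_{V'\cap\partial^*F^\kappa}\bar\sigma(\nu_{F^\kappa})\,d\Hd\le(1+C\alpha)\ell,\qquad|F^\kappa\triangle(E\cap V)|\le\ell/\kappa.
\]
Let $\kappa\to\infty$, use lower semicontinuity again, and let $V'$ increase to $U$. We obtain $\Eb(u;U)\le(1+C\alpha)\ell$. \qed

\section{Averaging}\label{S: averaging}

\subsection{Preliminaries from Homogenization Theory}\label{S: preliminaries}
We use the following facts; see \cite[Chapter 7]{JKO}, \cite[Lemma 1]{GNO} and \cite[Section 4.1]{MW1}. The case $G=\Z^d$ follows from the case $G=\R^d$ by a random shift.

If $f$ is stationary and integrable, then almost surely $f(\delta^{-1}\cdot)\rightharpoonup\E[f]$ in $L^1_{\rm loc}$ as $\delta\to0$. The weak convergence holds in $L^2_{\rm loc}$ if $f$ is square integrable.

For $\xi\in\R^d$ there is a corrector $\phi_\xi$, linear in $\xi$, whose gradient is stationary, square integrable and of mean zero, such that $J_\xi=a(\xi+\nabla\phi_\xi)$ is divergence-free. Its mean is $\bar a\xi$, and $\lambda\,{\rm Id}\le\bar a\le\Lambda\,{\rm Id}$. Every stationary, square-integrable, divergence-free field $J$ satisfies $\E[J\cdot\nabla\phi_\xi]=0$. There is a skew-symmetric field $\sigma_\xi$, linear in $\xi$, with $J_\xi=\bar a\xi+\nabla\cdot\sigma_\xi$. We write $(\phi,\sigma)$ for the collection of $(\phi_{e_i},\sigma_{e_i})$. Almost surely, $\Sub_0(R)+\Osc_0(R)\to0$ as $R\to\infty$. These statements also apply to $a/m$ for $m\in\mathcal M_r$; we denote its corrector by $\phi^m_\xi$.

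\begin{lemma}\label{L: defect}
There is a constant $C$ such that $C^{-1}X_z^r\in\mathcal L(Q_{2r}(rz))$. Moreover, for all $\nu,s\in(0,1)$ there is a $\nu'>0$ such that
\[
sR\le r\le R/2\quad\text{and}\quad\Sub_0(R)+\Osc_0(R)\le\nu'\qquad\Longrightarrow\qquad X_0^r\le\nu.
\]
In particular, $\E[(X_0^r)^p]\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
The number $1-D(Q)$ is the minimum of $1$, of $\bar\theta^{-1}\fint_Q\theta$, and of the infimum of $\fint_Qa\nabla f\cdot\nabla f$ over $f$ with $|\fint_Q\nabla f|_{\bar a}=1$. Only functions with $\fint_Q|\nabla f|^2\le1/\lambda$ matter. Thus $X^r_z$ is a supremum of uniformly Lipschitz functions of the coefficients in $L^\infty(Q_{2r}(rz))$. Each of them is continuous for the $L^1_{\rm loc}$ topology, so $X^r_z$ is Borel. This proves the first claim.

For the second, let $Q=Q_r(y)$ with $y\in Q_r$, so that $Q\subseteq Q_R$. Subtract from $(\phi,\sigma)$ its mean over $Q$ and rescale $Q$ to a unit cube. Then
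\[
\|(\phi,\sigma)\|_{L^2(Q)}+\|\theta-\bar\theta\|_{H^{-1}(Q)}\le\nu'':=C_s\nu'.
\]
Fix $\eta>0$ and $\chi\in C_c^\infty(Q;[0,1])$ with $\int_Q(1-\chi)\le\eta^2$. First,
\[
\int_Q\theta\ge\int_Q\chi\theta\ge(1-\eta^2)\bar\theta-C_\eta\nu''.
\]
Next, let $\xi=\int_Q\nabla f$ satisfy $|\xi|_{\bar a}=1$, and assume $\int_Q|\nabla f|^2\le1/\lambda$. By skew-symmetry, $|\int\chi(\nabla\cdot\sigma_\xi)\cdot\nabla f|\le C\int|\sigma_\xi||\nabla\chi||\nabla f|$. Hence
\[
\int\chi J_\xi\cdot\nabla f\ge\int\chi\,\bar a\xi\cdot\nabla f-C_\eta\nu''\ge1-C\eta-C_\eta\nu''.
\]
Since $J_\xi$ is divergence-free, $I:=\int\chi^2a^{-1}J_\xi\cdot J_\xi$ satisfies
\[
I=\int\chi^2\,\xi\cdot(\bar a\xi+\nabla\cdot\sigma_\xi)-2\int\chi\phi_\xi J_\xi\cdot\nabla\chi\le1+C_\eta\nu''(1+I^{1/2}).
\]
So $I\le1+C_\eta\nu''$ when $\nu''$ is small. By the Cauchy-Schwarz inequality,
\[
\int_Qa\nabla f\cdot\nabla f\ge\frac{(1-C\eta-C_\eta\nu'')^2}{1+C_\eta\nu''}.
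\]
Choosing first $\eta$ and then $\nu'$ small gives $D(Q)\le\nu$. The last claim follows by taking $R=2r$ and using bounded convergence.
\end{proof}

\subsection{Proof of Proposition \ref{P: general}}
Fix integers $k\ge2$ and $L\ge1$, and let $\nu=1/L$. Put $h_n=r_n\delta_n$, so that $\epsilon_n/(2k)\le h_n\le\epsilon_n/k$ for large $n$. Let
\[
Z_n=h_n^{d-1}\,\#\{z\in\Z^d\mid h_n|z|\le L,\ X_z^{r_n}>\nu\}.
\]
By stationarity, $\E[Z_n]\le CL^dk\,\epsilon_n^{-1}\P\{X_0^{r_n}>\nu\}$. This tends to zero by Lemma \ref{L: defect} and \eqref{E: rate}. A diagonal argument gives a subsequence along which $Z_n\to0$ almost surely for all $k$ and $L$. In the summable case this holds for the whole sequence.

Let $(\Sigma_n,\mu_n)$ be $\varrho$-regular with $\Sigma_n\subseteq B_{L/2}$. For large $n$, every closed cube of side $h_n$ that meets $\Sigma_n$ has measure at most $Ch_n^{d-1}$. Therefore
\[
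\int_{\Sigma_n}b^{r_n}(\delta_n^{-1}\cdot)\,d\mu_n\le L^{-1}\mu_n(\R^d)+CZ_n.
\]
Let $n\to\infty$ and then $L\to\infty$. \qed

\subsection{A Multiscale Bound for Thin Sets}
Let $M\ge2$ be an integer, to be chosen below. A \emph{block of level $k$} is a set $I_k(z)=M^kz+\{0,\dots,M^k-1\}^d$ with $z\in\Z^d$. For $S\subseteq\Z^d$, let $\#_kS$ be the number of blocks of level $k$ that meet $S$. Given $C_1\ge1$, call $S$ \emph{thin} if
\[
\#(S\cap I)\le C_1M^{k(d-1)}\quad\text{for every }k\ge0\text{ and every block }I\text{ of level }k.
\]

\begin{lemma}\label{L: multiscale}
Assume \eqref{E: dini}. There is an $M=M(d,p)$ such that, for each $r\in\N$, there are numbers $t_k\ge0$ and random variables $Y(I)\ge0$, indexed by blocks, with the following properties.
\begin{itemize}
\item[(i)] If $I$ is a block of level $k$ and $S\subseteq I$ is thin, then
\[
\sum_{z\in S}X_z^r\le\sum_{j<k}t_jM^{j(d-1)}\#_jS+M^{k(d-1)}Y(I).
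\]
\item[(ii)] Almost surely, $Y(I_k(z))\to0$ as $k\to\infty$, for each $z\in\Z^d$.
\item[(iii)] The sum $\sum_kt_k$ is finite and tends to zero as $r\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Step 1 (Definition).} Let $A\ge1$ be a constant to be chosen. We proceed by induction on $k$. For a block $I$ of level $k$, set
\[
Y(I)=M^{-k(d-1)}\max_{S\subseteq I\text{ thin}}\Big(\sum_{z\in S}X_z^r-\sum_{j<k}t_jM^{j(d-1)}\#_jS\Big).
\]
Then put $y_k=\|Y(I)\|_{L^p(\Omega)}$ and $t_k=Ay_k$. By stationarity, $y_k$ does not depend on $I$. Property (i) holds by definition, $Y(I)\ge0$ because $S$ may be empty, and $Y(\{z\})=X_z^r$.

A thin subset of $I$ has at most $C_1M^{k(d-1)}$ points. Hence, by Lemma \ref{L: defect}, $Y(I)$ is bounded and Lipschitz in the coefficients, uniformly in $k$ and $r$. It depends only on the coefficients in a cube of side $2M^kr$, whose center is the center of the points $rz$, $z\in I$.

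Let $Z(I)=(Y(I)-t_k)_+$. Since $p\ge2$, the variable $Z(I)^{p/2}$ has the same three properties. Moreover,
\begin{equation}\label{E: truncation}
\E[Z(I)^{p/2}]\le t_k^{-p/2}y_k^p=A^{-p/2}y_k^{p/2},
\end{equation}
the left side being zero if $y_k=0$.

\textit{Step 2 (Recursion).} Let $I'$ be a block of level $k+1$. It is the union of $M^d$ blocks $I$ of level $k$. If $S\subseteq I'$ is thin, so is each $S\cap I$. Each $I$ that meets $S$ contributes at most $M^{k(d-1)}(Y(I)-t_k)$ to the expression maximized in $Y(I')$. Therefore
\begin{equation}\label{E: recursion}
Y(I')\le M^{1-d}\sum_{I\subseteq I'}Z(I).
\end{equation}
Divide the blocks $I=I_k(z)\subseteq I'$ into at most $4^d$ classes according to the residue of $z$ modulo $4$. For distinct $I,\tilde I$ in one class, the centers of the associated cubes are at $\ell^\infty$ distance at least $4M^kr$. With $\psi_k=\psi(2M^kr)$, the definition of $\psi$ and \eqref{E: truncation} give
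\[
\E[Z(I)^{p/2}Z(\tilde I)^{p/2}]\le A^{-p}y_k^p+C\psi_k.
\]
Let $Z_{(1)}$ and $Z_{(2)}$ be the largest and second largest values of $Z$ in a class, with $Z_{(2)}=0$ if the class has one member. The sum of $Z$ over the class is at most $Z_{(1)}+M^dZ_{(2)}$. Furthermore,
\[
\E[Z_{(1)}^p]\le M^dy_k^p,\qquad\E[Z_{(2)}^p]\le\sum_{I\ne\tilde I}\E[Z(I)^{p/2}Z(\tilde I)^{p/2}]\le M^{2d}(A^{-p}y_k^p+C\psi_k).
\]
Inserting these bounds in \eqref{E: recursion}, we find
\[
y_{k+1}\le4^dM^{1-d+d/p}\,y_k+4^dM^{1+2d/p}\big(A^{-1}y_k+C\psi_k^{1/p}\big).
\]

\textit{Step 3 (Conclusion).} Our assumption on $p$ gives $1-d+d/p<0$. We can therefore choose $M$, and then $A$, depending only on $d$ and $p$, so that $y_{k+1}\le\frac12y_k+C\psi_k^{1/p}$. Since $\psi$ is nonincreasing,
\[
\sum_{k\ge0}y_k\le2\|X_0^r\|_{L^p(\Omega)}+C\int_r^\infty\psi(R)^{1/p}\,\frac{dR}R.
\]
This proves (iii), by Lemma \ref{L: defect} and \eqref{E: dini}. It also shows that $\sum_k\E[Y(I_k(z))]<\infty$, which gives (ii).
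\end{proof}

\subsection{Proof of Proposition \ref{P: mixing}}
Fix $r$. Let $(\Sigma,\mu)$ be $\varrho$-regular with $\Sigma\subseteq B_L$, and let $\delta$ be small. Set $h_j=M^jr\delta$, and let $k$ be the largest integer with $2\sqrt d\,h_k\le\varrho$. Let $S$ be the set of $z\in\Z^d$ such that $\overline{Q_{h_0}(h_0z)}$ meets $\Sigma$, and choose a point $x_z$ in each of these intersections. We draw three consequences from \eqref{E: regular}.

First, each of these cubes has measure at most $Ch_0^{d-1}$. Hence
\[
\int_\Sigma b^r(\delta^{-1}\cdot)\,d\mu\le Ch_0^{d-1}\sum_{z\in S}X_z^r.
\]
Second, let $j\le k$, and choose one $z\in S$ in each block of level $j$ that meets $S$. The balls $B_{h_j}(x_z)$ have bounded overlap, so $h_j^{d-1}\#_jS\le C\mu(\R^d)$.

Third, let $I$ be a block of level $j\le k$. The balls $B_{h_0}(x_z)$, $z\in S\cap I$, have bounded overlap and lie in a ball of radius $2\sqrt d\,h_j$ centered on $\Sigma$. So $\#(S\cap I)\le C_1M^{j(d-1)}$, with $C_1=C_1(d,C_0)$. With this choice of $C_1$, the intersection of $S$ with any block of level $k$ is thin.

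Apply Lemma \ref{L: multiscale}(i) in each block of level $k$ and sum. Since $h_k>\varrho/(2\sqrt dM)$, only blocks $I_k(z)$ with $|z|\le C(L,\varrho)$ meet $S$. Thus
\[
\int_\Sigma b^r(\delta^{-1}\cdot)\,d\mu\le C\mu(\R^d)\sum_jt_j+C\varrho^{d-1}\sum_{|z|\le C(L,\varrho)}Y(I_k(z)).
\]
As $\delta\to0$ we have $k\to\infty$. On the event in Lemma \ref{L: multiscale}(ii), the last sum therefore tends to zero. Take $\alpha_r=C\sum_jt_j$ and intersect these events over $r\in\N$. \qed

\section{The Smallest Limit}\label{S: smallest}

In this section $G=\R^d$, and $\gamma_\infty=\lim_{r\to\infty}\gamma_r$. We first express $\gamma_\infty$ through divergence-free fields, and then use these fields as calibrations.

\subsection{Duality}
Let $\rho_r(x)=c_dr^{-d}e^{-|x|/r}$, normalized to have integral one. Let $\mathcal S$ be the Hilbert space of stationary, square-integrable, divergence-free vector fields. For $J\in\mathcal S$, put
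\[
H_J=a^{-1}J\cdot J-\theta,\qquad\mathcal K_r=\{J\in\mathcal S\mid\rho_r*H_J\le0\text{ almost surely}\}.
\]
We use repeatedly that $\E[f\,\rho_r*g]=\E[g\,\rho_r*f]$ for stationary $f$ and $g$.

\begin{lemma}\label{L: duality}
For each $e\in\R^d$, we have $\gamma_\infty(e)=\sup\{\E[J]\cdot e\mid J\in\mathcal K_r,\ r\in\N\}$.
\end{lemma}

\begin{proof}
\textit{Step 1 (Weak duality).} Let $J\in\mathcal K_r$ and $m\in\mathcal M_{r'}$ with $r'>r$. Then $\kappa^{-1}m\le\rho_r*m\le\kappa m$, where $\kappa=\int\rho_r(x)e^{|x|/r'}dx$. Hence
\[
\E[m\,a^{-1}J\cdot J]\le\kappa\,\E[m\,\rho_r*(a^{-1}J\cdot J)]\le\kappa\,\E[m\,\rho_r*\theta]\le\kappa^2\bar\theta_m.
\]
By the Cauchy-Schwarz inequality,
\[
\E[J]\cdot e=\E[J\cdot(e+\nabla\phi_e^m)]\le\kappa(\bar\theta_m\,e\cdot\bar a_me)^{1/2}.
\]
Take the infimum over $m$ and let $r'\to\infty$, so that $\kappa\to1$. This gives $\E[J]\cdot e\le\gamma_\infty(e)$.

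\textit{Step 2 (Minimax).} Fix $r,k\in\N$. For a stationary $f$ with $0\le f\le k$, the weight $m=\rho_r*f+1/k$ belongs to $\mathcal M_r$. Define
\[
L(J,f)=\E[J]\cdot e-\tfrac12\E[mH_J].
\]
The choice $J=m^{-1}a(e+\nabla\phi_e^m)$ gives $L(J,f)=\frac12(e\cdot\bar a_me+\bar\theta_m)\ge\gamma_r(e)$.

The function $L$ is concave and continuous in $J$. It is affine and weak-$*$ continuous in $f$, which ranges over a weak-$*$ compact convex subset of $L^\infty(\Omega)$. By Sion's minimax theorem \cite{Sion}, $\sup_J\min_fL=\min_f\sup_JL\ge\gamma_r(e)$. Now
\[
\min_fL(J,f)=\E[J]\cdot e-\frac k2\E[(\rho_r*H_J)_+]-\frac1{2k}\E[H_J],
\]
and $\E[H_J]\ge-\theta^*$. So there is a $J_k\in\mathcal S$ with
\[
\E[J_k]\cdot e-\frac k2\,\E[(\rho_r*H_{J_k})_+]\ge\gamma_r(e)-\frac Ck.
\]
Since $\E[(\rho_r*H_{J_k})_+]\ge\Lambda^{-1}\E[|J_k|^2]-\theta^*$, the sequence $(J_k)$ is bounded in $\mathcal S$. It follows that $\E[(\rho_r*H_{J_k})_+]\to0$. This last functional is convex and continuous, hence weakly lower semicontinuous. Any weak limit point $J$ thus lies in $\mathcal K_r$ and satisfies $\E[J]\cdot e\ge\gamma_r(e)$.
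\end{proof}

The sets $\mathcal K_r$ are symmetric and contain all constant fields with $|J|^2\le\lambda\theta_*$. By the lemma, $\underline\sigma$ is therefore a norm.

\subsection{Calibration}
Write $\F_n(u;\varphi)$ for the integral of the energy density against a function $\varphi$.

\begin{lemma}\label{L: calibration}
Let $J\in\mathcal K_r$. Almost surely, the following holds for every scale and every $U$. If $u_n\to u$ in $L^1(U)$ with $\F_n(u_n;U)$ bounded, $E=\{u=u_+\}$, and $\varphi\in C_c^\infty(U;[0,1])$, then
\[
\liminf_{n\to\infty}\F_n(u_n;\varphi)\ge-\Phi(u_+)\int_E\E[J]\cdot\nabla\varphi
\]
for every $\Phi$ as in Lemma \ref{L: Phi}.
\end{lemma}

\begin{proof}
In this proof, constants may also depend on $\Phi$, $\varphi$ and the energy bound. We omit the index $n$ from $\epsilon$, $\delta$ and $u_n$ until the last step, and we evaluate $a,\theta,J,H_J$ at $\delta^{-1}x$. Let $h=r\delta$, so that $h/\epsilon\to0$, and let $v(x)=\fint_{Q_h(x)}u$. The constraint reads $\rho_h*H_J\le0$. It implies
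\begin{equation}\label{E: uloc}
\int_Q\big(|J|^2+|H_J|\big)\le C|Q|\quad\text{for every cube $Q$ of side }h.
\end{equation}

\textit{Step 1 (Bounds on $v$).} Below, sums run over the cubes $Q$ of a grid of side $h$ that meet the support of $\varphi$, and $L^2$ norms are taken over their union. Let $2Q$ be the concentric cube of side $2h$. The Poincar\'e inequality and \eqref{E: Phi} give
\[
\sup_Q|\nabla v|^2+h^{-2}\fint_Q|u-v|^2\le C\fint_{2Q}|\nabla u|^2,\qquad\sup_Q|\Phi'(v)|^2\le C\fint_{2Q}\big(W(u)+h^2|\nabla u|^2\big).
\]
By the energy bound,
\begin{equation}\label{E: v bounds}
\sum_Q|Q|\sup_Q|\nabla v|^2\le\frac C\epsilon,\qquad\|u-v\|_{L^2}^2\le\frac{Ch^2}\epsilon,\qquad\sum_Q|Q|\sup_Q|\Phi'(v)|^2\le C\epsilon.
\end{equation}
Hence $g=\varphi|\Phi'(v)|^2$ satisfies $\sum_Q|Q|\sup_Q|\nabla g|\le C$, by the Cauchy-Schwarz inequality.

\textit{Step 2 (Young's inequality).} Since $g\ge0$ and $\rho_h*H_J\le0$, we have, by \eqref{E: uloc},
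\[
\int gH_J\le\int(g-\rho_h*g)H_J\le\int\rho_h(y)|y|\int_0^1\!\!\int|\nabla g(x)||H_J(x+ty)|\,dx\,dt\,dy\le Ch.
\]
Using this, then \eqref{E: Phi} and \eqref{E: v bounds}, we get
\begin{align*}
\int\varphi\sum_i\partial_i\Phi(v)\,J\cdot\nabla u_i
&\le\int\Big(\frac\epsilon2\varphi\,a\nabla u\cdot\nabla u+\frac1{2\epsilon}g\,a^{-1}J\cdot J\Big)\\
&\le\int\Big(\frac\epsilon2\varphi\,a\nabla u\cdot\nabla u+\frac1{2\epsilon}g\theta\Big)+\frac{Ch}\epsilon\le\F_{\epsilon,\delta}(u;\varphi)+\frac{Ch}\epsilon.
\end{align*}

\textit{Step 3 (Integration by parts).} The function $w=\Phi(v)+\Phi'(v)\cdot(u-v)$ satisfies
\[
\Big|\nabla w-\sum_i\partial_i\Phi(v)\nabla u_i\Big|\le C|u-v||\nabla v|.
\]
By \eqref{E: uloc} and \eqref{E: v bounds}, $\int\varphi|J||u-v||\nabla v|\le Ch/\epsilon$. Since $J$ is divergence-free, we conclude that
\[
\F_n(u_n;\varphi)\ge-\int wJ\cdot\nabla\varphi-Ch/\epsilon.
\]
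As $n\to\infty$, we have $w\to\Phi(u_+)\mathbf 1_E$ in $L^2$ on the support of $\varphi$. Also $J(\delta^{-1}\cdot)\rightharpoonup\E[J]$ in $L^2_{\rm loc}$ almost surely. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T: characterization}}
(i) The upper bound is Proposition \ref{P: upper}(i). For the lower bound, fix a sequence $J_i\in\bigcup_r\mathcal K_r$ whose means are dense in the set of all such means. Let $u_n\to u$ with bounded energy. Since $\int_U|\nabla(\Phi\circ u_n)|\le C\F_n(u_n;U)$, the set $E=\{u=u_+\}$ has finite perimeter in $U$. Apply Lemma \ref{L: calibration} to finitely many pairs $(J_i,\varphi_i)$ with $\sum_i\varphi_i\le1$, add the results, and let $\eta\to0$ in Lemma \ref{L: Phi}. This gives
\[
\liminf_{n\to\infty}\F_n(u_n;U)\ge\sigma_W\sum_i\int\varphi_i\,\E[J_i]\cdot dD\mathbf 1_E.
\]
By Lemma \ref{L: duality}, the supremum of the right side over all such choices is $\Eu(u;U)$.

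(ii) Choose functions $u^i$ such that the pairs $(u^i,\Eu(u^i;U))$ are dense in the graph of $\Eu(\cdot\,;U)$ over its domain. For each $k$, Proposition \ref{P: upper}(ii) with $\epsilon=k\delta$ provides a $\delta_k\le k^{-2}$ for which the following has probability at least $1-2^{-k}$: for every $i\le k$ there is a $v$ with
\[
\|v-u^i\|_{L^1(U)}<1/k,\qquad\F_{k\delta_k,\delta_k}(v;U)<\Eu(u^i;U)+1/k.
\]
The sequence $(k\delta_k,\delta_k)$ is a scale. By the Borel-Cantelli lemma, along this scale the $\Gamma$-upper limit is almost surely at most $\Eu$ at every $u^i$. By its lower semicontinuity, the same is true at every $u$. Part (i) gives the matching lower bound. \qed

\section{Counterexamples}\label{S: counterexamples}

In both examples $a\equiv{\rm Id}$, $1\le\theta\le2$ and $\bar\theta>1$. Once $\theta$ is defined, we fix a profile $q$, constant outside $[-T,T]$, with
\begin{equation}\label{E: cheap profile}
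\int_\R\Big(\frac12|q'|^2+W(q)\Big)<\sigma_W\sqrt{\bar\theta}.
\end{equation}
We then place almost all of the transition layer in the set $\{\theta=1\}$.

\subsection{Nested Plates: Proof of Theorem \ref{T: counterexamples}(i)}
Write $x=(x',x_d)$. Set
\[
h_j=(j!)^4,\qquad L_j=h_{j+1},\qquad s_j=\frac1{j\log j}.
\]
For $j\ge3$, let $\Pi_j$ be independent Poisson processes in $\R^d$ with intensity $j/(L_j^{d-1}h_j)$. Define
\[
P_j=\Pi_j+[-L_j,L_j]^{d-1}\times[-2h_{j-1},2h_{j-1}],\qquad\theta=2-\min\Big\{1,\sum_{j\ge3}s_j\mathbf 1_{P_j}\Big\}.
\]
This field is stationary and ergodic, being a factor of a Poisson process. If $Q$ is a cube of side at most $h_{j-1}$, then
\begin{equation}\label{E: hitting}
\P\{P_j\cap Q\ne\emptyset\}\le Cjh_{j-1}/h_j=Cj^{-3}.
\end{equation}
By independence, the origin lies in no $P_j$ with positive probability. Thus $\bar\theta>1$.

\textit{Step 1 (Correlations).} Let $f\in\mathcal L(Q)$ and $g\in\mathcal L(Q')$, where the cubes have side $R\ge2$ and centers at $\ell^\infty$ distance at least $2R$. Let $j\ge3$ be minimal with $2L_j\ge R$. No plate of level $i<j$ meets both cubes. So $f(\theta)$ and $g(\theta)$ are conditionally independent given $\mathcal G=\sigma(\Pi_i\mid i\ge j)$, and their covariance equals that of their conditional expectations.

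Let $\theta'$ be built from the levels $i<j$ alone. The Lipschitz property gives
\[
\big|\E[f(\theta)\mid\mathcal G]-\E[f(\theta')]\big|\le Z:=\sum_{i\ge j}s_i\mathbf 1\{P_i\cap Q\ne\emptyset\},
\]
and similarly for $g$. For $i\ge j+3$ we have $R\le h_{i-1}$, so \eqref{E: hitting} yields
\[
\|Z\|_{L^2(\Omega)}\le s_j\Big(3+C\sum_ii^{-3/2}\Big)\le Cs_j.
\]
Hence $|{\rm Cov}(f(\theta),g(\theta))|\le Cs_j^2$. Finally, $\log R\le\log(2L_j)\le Cj\log j$. This proves $\psi(R)\le C(\log R)^{-2}$.

\textit{Step 2 (A cheap graph).} Let $\delta=\epsilon/|\log\epsilon|$ with $\epsilon$ small. Let $j_0$ be minimal with $h_{j_0-1}\ge T|\log\epsilon|$, and let $j_1=j_0^3$. Then $j_0\to\infty$ and $j_0\le C\log|\log\epsilon|$. Consequently,
\[
\delta L_{j_1}\to0,\qquad\sum_{j=j_0}^{j_1}s_j\ge\log3>1.
\]
A \emph{cell of level $j$} is a cube of the grid $L_j\Z^{d-1}$ in $\R^{d-1}$; these grids are nested. We build a function $g:\R^{d-1}\to\R$ by descending from level $j_1$ to level $j_0$. Initially $g=0$ and every cell of level $j_1$ is \emph{active}.

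At stage $j$, the current function has a constant value $t$ on each active cell $C'$ of level $j$. If $\Pi_j$ has a point $y$ in $C'\times[t-h_j,t+h_j]$, choose one and replace $g$ on $C'$ by
\[
t+(y_d-t)\chi,\qquad\chi=\min\big\{1,(j+1)^2L_j^{-1}{\rm dist}(\cdot,\partial C')\big\}.
\]
The set $\{\chi=1\}$ is a union of cells of level $j-1$, and we declare these active. If there is no such point, we leave $C'$ unchanged from now on. Conditionally on the higher levels, this has probability $e^{-2j}$.

The final function is Lipschitz, with $|g|\le2h_{j_1}$ and $|\nabla g|\le j_0^{-2}$. Let $\mathcal A$ be the union of the active cells of level $j_0-1$, and let $B=(0,1)^{d-1}\setminus\delta\mathcal A$. Summing the losses at all stages gives
\[
\E[|B|]\le C\sum_{j\ge j_0}(e^{-2j}+j^{-2})\to0.
\]
Suppose that $x'\in\mathcal A$ and $|x_d-g(x')|\le h_{j_0-1}$. For $j_0\le j\le j_1$, the point $y$ chosen at stage $j$ satisfies $|x'-y'|_\infty\le L_j$ and
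\[
|x_d-y_d|\le\sum_{i=j_0-1}^{j-1}h_i\le2h_{j-1}.
\]
So $x\in P_j$ for all these $j$, and $\theta(x)=1$.

\textit{Step 3 (Conclusion).} Let $U=(0,1)^{d-1}\times(-1,1)$ and
\[
u_\epsilon(x)=q\big(\epsilon^{-1}(x_d-\delta g(\delta^{-1}x'))\big).
\]
These functions converge in $L^1(U)$ to the flat interface $\{x_d=0\}$, whose energy under $\Eb$ is $\sigma_W\sqrt{\bar\theta}$. Since $T\epsilon/\delta\le h_{j_0-1}$, Step 2 gives
\[
\F_{\epsilon,\delta}(u_\epsilon;U)\le(1+j_0^{-4})\int_\R\frac12|q'|^2+(1+|B|)\int_\R W(q).
\]
Every sequence $\epsilon_n\to0$ has a subsequence along which $|B|\to0$ almost surely. By \eqref{E: cheap profile}, the lower bound inequality for $\Eb$ fails along it. \qed

\subsection{Stripes: Proof of Theorem \ref{T: counterexamples}(ii)}
Let $\omega$ be a Haar-distributed $2$-adic integer, with the ergodic action $\tau_z\omega=\omega+z_1$ of $\Z^d$. For $k\ge2$, let $L_k=2^{k^2}$ and
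\[
S_k=\big\{x\mid(\lfloor x_1\rfloor+\omega)\bmod L_k<2^{-k}L_k\big\},\qquad\theta=2-\mathbf 1_{\bigcup_kS_k}.
\]
The set $S_k$ has density $2^{-k}$, so $\bar\theta\ge3/2$. Take the scale $\delta_k=1/L_k$, $\epsilon_k=2^{-k}/(2T)$.

The set $\delta_kS_k$ contains a slab $\{|x_1-t_k|<T\epsilon_k\}$ with $t_k\in[0,1)$. In $U=(-1,2)\times(0,1)^{d-1}$, the energy of $q((x_1-t_k)/\epsilon_k)$ equals the left side of \eqref{E: cheap profile}. Any subsequence of $(t_k)$ has a limit point. Hence, for every $\omega$, no subsequence of the functionals $\Gamma$-converges to $\Eb$.

It remains to bound the sequence in \eqref{E: rate}. Here $\Sub_0=0$. Let $\theta_k$ be built from the sets $S_j$ with $j<k$. It is $L_{k-1}$-periodic in $x_1$, so $\theta_k-\E[\theta_k]$ is the $x_1$-derivative of a function bounded by $L_{k-1}$. Thus $\|\theta_k-\E[\theta_k]\|_{H^{-1}(Q_R)}\le L_{k-1}$. We also have $R^{-1}\|f\|_{H^{-1}(Q_R)}\le(\fint_{Q_R}f^2)^{1/2}$ for any $f$. Therefore, for large $k$,
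\[
\Osc_0(\epsilon_k/\delta_k)\le C2^{-k}+\sup_{R\ge1}\Big(\fint_{Q_R}\mathbf 1_{\bigcup_{j\ge k}S_j}\Big)^{1/2}.
\]
By the maximal ergodic inequality, for large $k$ the right side exceeds $\nu$ with probability at most $C\nu^{-2}2^{-k}\le C\nu^{-2}\epsilon_k$. \qed

\appendix

\section{Upper Bounds}\label{A: upper}

\begin{proof}[Proof of Proposition \ref{P: upper}]
We treat both parts together by averaging over the level sets of a recovery sequence for a weighted Dirichlet energy. Let $u\in BV(U;\{u_-,u_+\})$, $E=\{u=u_+\}$ and $\eta\in(0,1/4)$. After a dilation, we can choose a profile $q$, constant outside $[-T,T]$, with
\[
\int_\R|q'|^2=2\int_\R W(q)\le\sigma_W+\eta.
\]

\textit{Step 1 (Averaging over levels).} Let $w\in H^1(U)$, and let $\kappa$ be Lipschitz with a positive lower bound. For $t\in\R$, set $u_t=q\big((w-t)/(\epsilon\kappa)\big)$. Where $q'\ne0$, the gradient of the argument of $q$ differs from $\nabla w/(\epsilon\kappa)$ by at most $T|\nabla\log\kappa|$. Using Young's inequality and integrating first in $t$, we find
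\begin{equation}\label{E: levels}
\int_\R\F_{\epsilon,\delta}(u_t;U)\,dt\le\frac{\sigma_W+\eta}2\int_U\Big((1+\eta)\frac{a\nabla w\cdot\nabla w}\kappa+\big(1+C_\eta\epsilon^2|\nabla\log\kappa|^2\big)\theta\kappa\Big),
\end{equation}
where $a$ and $\theta$ are evaluated at $\delta^{-1}x$.

\textit{Step 2 (Choice of weights).} In case (i), let $\mathcal M$ be the set of positive constants and $\gamma=\bar\sigma/\sigma_W$. In case (ii), let $\gamma=\underline\sigma/\sigma_W$ and $\mathcal M=\mathcal M_r$, with $r\in\N$ so large that $C_\eta\sup_n(\epsilon_n/(r\delta_n))^2<\eta$. In both cases $\mathcal M$ is a cone, so
\[
\inf_{m\in\mathcal M}\big(\xi\cdot\bar a_m\xi+\bar\theta_m\big)\le2\gamma(\xi)\quad\text{for all }\xi\in\R^d.
\]
The infima are unchanged if we restrict to a countable family of weights whose pairs $(\bar a_m,\bar\theta_m)$ are dense among all such pairs. We work on the event of probability one on which the ergodic averages below converge for all these weights and all $r\in\N$.

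Let $\bar w$ be continuous and piecewise affine, with gradient $\xi_i$ on finitely many disjoint open simplices $\Delta_i$ whose closures cover $U$. Choose weights $m_i$ that nearly attain the infimum for $\xi_i$, and cutoffs $\chi_i\in C_c^\infty(\Delta_i;[0,1])$. Define
\[
w_n=\bar w+\sum_i\chi_i\,\delta_n\phi_{\xi_i}^{m_i}(\delta_n^{-1}\cdot),\qquad\kappa_n=1+\sum_i\chi_i\big(m_i(\delta_n^{-1}\cdot)-1\big),
\]
where each rescaled corrector is normalized to have mean zero on $\Delta_i$. These rescaled correctors tend to zero in $L^2(\Delta_i)$, by the ergodic theorem and Rellich's theorem.

We have $|\nabla\log\kappa_n|\le C$ in case (i), and $|\nabla\log\kappa_n|\le(r\delta_n)^{-1}+C$ in case (ii), with $C$ independent of $n$. Thus $C_\eta\epsilon_n^2|\nabla\log\kappa_n|^2\le\eta$ for large $n$.

On $\{\chi_i=1\}$, the function $\kappa_n^{-1}a\nabla w_n\cdot\nabla w_n+\theta\kappa_n$ converges weakly in $L^1$ to $\xi_i\cdot\bar a_{m_i}\xi_i+\bar\theta_{m_i}$. The upper limit of its integral over the rest of $U$ is at most $C|U\cap\{\sum_i\chi_i<1\}|$, where $C$ depends on the $m_i$ and $\xi_i$ but not on the cutoffs. Choosing first the weights and then the cutoffs, we deduce from \eqref{E: levels}, with $w=w_n$ and $\kappa=\kappa_n$, that
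\[
\limsup_{n\to\infty}\int_\R\F_n(u_t;U)\,dt\le(1+\eta)(\sigma_W+\eta)\Big(\int_U\gamma(\nabla\bar w)+\eta\Big).
\]

\textit{Step 3 (Conclusion).} Choose $t_n\in(\eta,1-\eta)$ such that $\F_n(u_{t_n};U)$ is at most its average over this interval. For large $n$ we have $T\epsilon_n\kappa_n\le\eta/2$, so $u_{t_n}=u$ wherever $|w_n-\mathbf 1_E|<\eta/2$. Hence
\begin{gather*}
\limsup_{n\to\infty}\|u_{t_n}-u\|_{L^1(U)}\le C_\eta\|\bar w-\mathbf 1_E\|_{L^1(U)},\\
\limsup_{n\to\infty}\F_n(u_{t_n};U)\le\frac{(1+\eta)(\sigma_W+\eta)}{1-2\eta}\Big(\int_U\gamma(\nabla\bar w)+\eta\Big).
\end{gather*}
Since $U$ is Lipschitz, $\mathbf 1_E$ is a strict limit in $BV(U)$ of piecewise affine functions $\bar w$. The function $\gamma$ is a norm; in case (ii) this follows from Lemma \ref{L: duality}. By Reshetnyak's continuity theorem, $\int_U\gamma(\nabla\bar w)$ converges to $\int_{U\cap\partial^*E}\gamma(\nu_E)\,d\Hd$ along this approximation. Passing to this limit and then letting $\eta\to0$ completes the proof.
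\end{proof}

\end{document}
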